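\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,makecell}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\arraystretch}{1.4}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
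\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\title[Braidings for Tambara-Yamagami Categories]{Braidings for Tambara-Yamagami Categories over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braidings on non-split Tambara-Yamagami categories over the real numbers were studied by Green, Jiang and Sanford. We classify braided Tambara-Yamagami categories, split or not, over every field $K$. The center of the endomorphism algebra of the distinguished simple object is a multiquadratic extension $L/K$, and the other discrete parameters form a short list. Whether a list occurs is decided by sums of two or four squares in $K$. When it does, the corresponding categories form a torsor for the $2$-torsion of the Brauer group of $K$ modulo the classes that decompose over $L$. We also determine the equivalence classes of braidings on a fixed monoidal category. Over the reals this corrects one of the known counts.
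\end{abstract}
\maketitle

\section{Introduction}

In \cite{GJS}, Green, Jiang and Sanford studied the braidings on the non-split Tambara-Yamagami (TY) categories over $\mathbb R$, which had been constructed by Plavnik, Sanford and Sconce \cite{PSS}. The simple objects of a TY category are a group $G$ of invertible objects and one further object $m$, and $m\otimes m$ is a sum of elements of $G$. The category is split if $\End(m)$ is the base field. Split TY categories go back to \cite{TY}, and their braidings were found by Siehler \cite{Sie} and sorted into equivalence classes by Galindo \cite{Gal22}. This paper classifies braided TY categories over an arbitrary field, with no restriction on the characteristic or on the division algebra $\End(m)$.

Forms of fusion categories are governed in principle by the descent theory of Etingof and Gelaki \cite{EG}, which produces an obstruction in degree three and a torsor in degree two. This theory has recently been applied to split forms by Galindo \cite{Gal26}, and to real nondegenerate categories of dimension four by Sanford \cite{San26}. For braided TY categories we obtain an explicit answer over every field. It contains phenomena that do not occur over $\mathbb R$ or $\mathbb C$. For instance, $G$ can have elements of order four, and two categories with the same discrete parameters and the same algebra $\End(m)$ can be inequivalent.

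The method of \cite{GJS} starts from formulas for the associators, with one set of formulas for each real division algebra. We do not use a monoidal classification. Instead we borrow from extension theory \cite{ENO,DN} the idea of describing the component containing $m$ by an Azumaya algebra in the pointed part. The hexagon equations become three identities in the tensor powers of this algebra, and each solution gives a category. We solve these identities with a Markov trace, and then classify the algebras as crossed products.

\subsection{Results}

Let $K$ be a field with separable closure $k$. When $\operatorname{char}K\neq2$, let $i\in k$ be a square root of $-1$. The group $\{\pm1\}$ is always taken inside $K^\times$, so it is trivial in characteristic $2$. A finite Galois extension $L/K$ inside $k$ is \emph{multiquadratic} if its group is an elementary abelian $2$-group, possibly trivial. We write $\Br_2(K)$ for the $2$-torsion of the Brauer group, and $\Dec(L/K)$ for the subgroup generated by the classes that are split by a quadratic extension of $K$ contained in $L$.

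Let $\cC$ be a braided TY category over $K$. We attach to it the following \emph{parameters}. The assertions made along the way are proved in Section \ref{sec:hexagon}.
\begin{itemize}
\item The center $L$ of $\End(m)$ is multiquadratic over $K$. The group $G$ surjects onto $\Gal(L/K)$, with kernel $A\cong(\ZZ/2\ZZ)^n$.
\item Let $X$ be a simple summand of $m$ over $k$. Then $X\otimes X$ is the sum of the elements of $G$ lying over a single element $\rho\in\Gal(L/K)$.
\item The self-braiding of invertible objects is a character $q\colon G\to\{\pm1\}$. We record whether $q|_A=1$. If so, we also record $q$, as a character of $\Gal(L/K)$.
\item Let $\sigma(g)$ be the eigenvalue of the braiding on the summand $g$ of $X\otimes X$. We record $\gamma=\sum_g\sigma(g)$, up to Galois conjugation.
\item If $\rho=1$, we record $\tau=2^{-n}\sigma(1)\gamma$.
\end{itemize}

A list of parameters is \emph{admissible} if
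\[
\gamma\in L,\qquad \gamma^2\in K,\qquad \rho(\gamma)=\gamma,
\]
if the constraints in Table \ref{tab:main} hold, and if, when $\rho=1$, we have $\tau^2=2^{-n}$ and
\begin{equation}\label{eq:small}
\begin{gathered}
\tau\gamma^2=1\ \text{ if } n=0,\qquad \tau\gamma^2=1\pm i\ \text{ if } n=1,\\
\tau\gamma^2\neq-2\ \text{ if } n=2\text{ and }q|_A\neq1.
\end{gathered}
\end{equation}
In the table $[L:K]=2^r$, and $K(\sqrt d)$ is the fixed field of the kernel of $q$, with $d=1$ if $q=1$.

\begin{table}[h]
\caption{Braided Tambara-Yamagami categories over $K$}\label{tab:main}
\small
\begin{tabular}{|c|c|c|c|}\hline
Case & Hyperbolic & Ising & Exceptional\\ \hline
Definition & $q|_A=1$ & $q|_A\ne1$, $i\in K$ & $q|_A\neq1$, $i\notin K$\\ \hline
Constraints & \makecell{$n$ even\\ $\gamma^4=q(\rho)4^n$} & \makecell{$n\geq1$\\ $\gamma^8=(-16)^n$} & \makecell{$n\geq2$ even, $i\in L$\\ $\gamma^4=4^n$}\\ \hline
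The group $G$ & $(\ZZ/2\ZZ)^{n+r}$ & $(\ZZ/2\ZZ)^{n+r}$ & $\ZZ/4\ZZ\times(\ZZ/2\ZZ)^{n+r-2}$\\ \hline
Occurs when & \makecell{$d$ is a sum of\\ four squares in $K$} & Always & \makecell{$-1$ is a sum of\\ two squares in $K$}\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $K$ be any field. A list of parameters comes from a braided TY category over $K$ if and only if it is admissible and satisfies the condition in the last row of Table \ref{tab:main}. In that case the braided equivalence classes of categories with these parameters form a torsor for
\[
\Br_2(K)/\Dec(L/K).
\]
A class $\alpha$ changes $[\End(m)]\in\Br(L)$ by the restriction of $\alpha$ to $L$.
\end{theorem}

Outside the exceptional case, Corollary \ref{cor:invariant} identifies this torsor with an explicit set of Brauer classes. The next theorem says which of these categories have the same underlying monoidal category.

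\begin{theorem}\label{thm:fixed}
Let $\cC$ be a TY category over $K$ that admits a braiding. All parameters except $\gamma$ are independent of the braiding. The parameter $\gamma$ is a bijection from the equivalence classes of braidings on $\cC$ to the Galois conjugacy classes of values that complete the other parameters to an admissible list.
\end{theorem}

For $K=\mathbb C$ and $n\geq3$ this gives the four or eight classes of \cite[Table 2]{GJS}. For $K=\mathbb R$ it gives the totals in \cite[Table 1]{GJS}, with one exception: when $L=\mathbb C$ and $\rho\neq1$ there are two classes, not four. Section \ref{sec:examples} explains the difference, and also determines when the braidings are symmetric or nondegenerate.

\section{Background}

We use \cite{EGNO,San25} for fusion categories and \cite{GS} for Brauer groups. Put $\Gamma=\Gal(k/K)$. Braidings are denoted by $\beta$, and associators are suppressed.

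\begin{definition}
A \emph{TY category} over $K$ is a $\ZZ/2\ZZ$-graded fusion category $\cC=\cC_0\oplus\cC_1$ with $\End(\1)=K$, such that the simple objects of $\cC_0$ form a group $G$ of invertible objects, and $\cC_1$ has exactly one simple object $m$.
\end{definition}

The condition $\End(\1)=K$ only fixes the base field, because a braiding makes the tensor product bilinear over $\End(\1)$. Equivalences are $K$-linear. We write $\cC_k$ for the idempotent completion of $\cC\otimes_Kk$. The group $\Gamma$ acts on it semilinearly, $Y\mapsto{}^sY$, preserving the tensor product and any braiding defined over $K$.

Let $G$ be abelian, let $q\colon G\to\{\pm1\}$ be a character, and write $q(g)=(-1)^{|g|}$, with $|g|=0$ when $q(g)=1$. Let $\Vect_G^q$ be the category of finite dimensional $G$-graded spaces, with the symmetry $v\otimes w\mapsto(-1)^{|v||w|}w\otimes v$. Tensor products of graded maps and of graded algebras always follow this sign rule. A character $\lambda$ of $G$ is applied to a homogeneous element through its degree, and $\lambda_V$ denotes the resulting operator on a graded space $V$.

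\begin{fact}[{\cite[Section 3]{JS}}]\label{fact:JS}
A pointed symmetric fusion category with $\End(\1)=K$ is braided equivalent to $\Vect_G^q$, where $q$ is the self-braiding. A braided equivalence $\Vect_G^q\to\Vect_{G'}^{q'}$ is given by an isomorphism $f\colon G\to G'$ with $q'f=q$ and a symmetric $2$-cocycle $t\colon G\times G\to K^\times$.
\end{fact}

The equivalence given by $f=\mathrm{id}$ and $t$ sends a graded algebra $R$ to the algebra $R^t$ in which the product $R_g\times R_h\to R_{gh}$ is multiplied by $t(g,h)$. For symmetric $t$ we call $R^t$ a \emph{twist} of $R$.

When $\operatorname{char}K\neq2$, we write $\kappa_a\colon\Gamma\to\ZZ/2\ZZ$ for the character of $K(\sqrt a)$, and $(a,b)\in\Br(K)$ for the quaternion class. We need two known facts about sums of squares.

\begin{fact}\label{fact:squares}
Suppose $\operatorname{char}K\neq2$.
\begin{enumerate}[label=(\roman*)]
\item The character $\kappa_{-1}$ lifts to $\ZZ/4\ZZ$ if and only if $-1$ is a sum of two squares.
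\item The class $(d,-1)$ lies in $2\Br(K)$ if and only if $d$ is a sum of four squares.
\end{enumerate}
\end{fact}

\begin{proof}
The obstruction in (i) is the Bockstein $\kappa_{-1}\cup\kappa_{-1}=(-1,-1)$. For (ii), compare \cite{LLT}. The obstruction is the image of $\kappa_d\cup\kappa_{-1}$ under the connecting map of $1\to\mu_2\to\mu_4\to\mu_2\to1$. Since $\kappa_d$ lifts to $H^1(\Gamma,\mu_4)$, this image is $\kappa_d\cup(-1,-1)$. By \cite[Section 12]{MS}, the cup product of $\kappa_d$ with a quaternion class vanishes exactly when $d$ is a reduced norm from that algebra. The reduced norms of $(-1,-1)$ are the sums of four squares.
\end{proof}

\section{Quadratic functions on cosets}\label{sec:data}

This section describes the discrete data that a braiding will produce, and reduces them to the parameters of the introduction. A quadratic form $\sigma_0\colon A\to k^\times$ has coboundary $\chi(a,b)=\sigma_0(ab)\sigma_0(a)^{-1}\sigma_0(b)^{-1}$ and Gauss sum $\Sigma(\sigma_0)=\sum_a\sigma_0(a)$.

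\begin{fact}[{\cite{Wall}; see also \cite[Sections 3 and 7]{GJS}}]\label{fact:Wall}
A nondegenerate symmetric bicharacter $\chi$ on $(\ZZ/2\ZZ)^n$ is determined up to isomorphism by $n$ and by whether it is alternating. The quadratic forms with coboundary $\chi$ are classified up to isometry by their Gauss sums. If $\chi$ is alternating, then $n$ is even and the sums that occur are $\pm2^{n/2}$, with only the plus sign if $n=0$. Otherwise they are $(1-i)^ni^j$ for $0\leq j\leq n$.
\end{fact}

These forms take values in the fourth roots of unity, so the statement is the same in all characteristics other than $2$. In characteristic $2$ only $n=0$ is possible.

\begin{definition}\label{def:datum}
A \emph{datum} $\dd$ consists of a finite abelian group $G$, a character $q\colon G\to\{\pm1\}$, a multiquadratic extension $L/K$, a surjection $G\to\Gal(L/K)$, $g\mapsto\bar g$, with kernel $A$, a fiber $S=\{g:\bar g=\rho\}$, and a function $\sigma\colon S\to k^\times$. With $N=|A|$ and $\gamma=\sum_{g\in S}\sigma(g)$, we require the following for all $g\in S$.
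\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} There is a nondegenerate bicharacter $\chi\colon A\times A\to\{\pm1\}$, independent of $g$, with $\sigma(abg)\sigma(g)=\chi(a,b)\sigma(ag)\sigma(bg)$.
\item\label{D2} $\gamma^2\sigma(g)^2=Nq(g)$.
\item\label{D3} $\gamma\in L$, $\gamma^2\in K$ and $\rho(\gamma)=\gamma$. If $s\in\Gamma$ and $s|_L=\bar h$, then $s(\sigma(g)/\gamma)=\sigma(h^2g)/\gamma$.
\end{enumerate}
An isomorphism of data with the same $L$ and $\rho$ is an isomorphism of groups over $\Gal(L/K)$ that preserves $q$ and carries $\sigma$ to a Galois conjugate of $\sigma'$.
\end{definition}

By \ref{D1}, $A\cong(\ZZ/2\ZZ)^n$ and $N\neq0$ in $K$. Nondegeneracy also gives
\begin{gather}
\gamma\sum_{g\in S}\sigma(g)^{-1}=\sum_{a\in A}\sum_{g\in S}\frac{\sigma(ag)}{\sigma(g)}=N,\label{eq:gauss}\\
\text{if $a\in A$ and $\sigma(ag)/\sigma(g)$ is constant on $S$, then $a=1$.}\label{eq:rigid}
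\end{gather}
By \ref{D2}, $\chi(a,a)=q(a)$. Let $a_\chi\in A$ be the element with $\chi(a_\chi,-)=q|_A$. We define two characters of $G$ by
\begin{equation}\label{eq:lambda}
\epsilon(h)=\bar h(\gamma)/\gamma,\qquad\lambda=q\epsilon.
\end{equation}
Thus $\lambda=q$ on $A$ and on $S$. The parameters of a datum are defined as in the introduction.

\begin{lemma}\label{lem:group}
In the hyperbolic and Ising cases $G$ is elementary abelian. In the exceptional case $i\in L$, and $h^2=a_\chi\neq1$ if $\bar h(i)=-i$, while $h^2=1$ otherwise.
\end{lemma}

\begin{proof}
We have $h^2\in A$, so we may assume $A\neq1$. The ratio $D=\sigma(ag)/\sigma(g)$ has square $q(a)$. By \ref{D3} and \ref{D1}, $s(D)/D=\chi(a,h^2)$ whenever $s|_L=\bar h$. Hence $h^2=1$ if $s(i)=i$, and $h^2=a_\chi$ if $s(i)=-i$. When $a_\chi\neq1$, taking $h=1$ shows that $i\in L$.
\end{proof}

\begin{proposition}\label{prop:data}
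Taking parameters is a bijection from isomorphism classes of data to admissible lists.
\end{proposition}

\begin{proof}
A base point $g_0\in S$ gives a quadratic form $\sigma_0(a)=\sigma(ag_0)/\sigma(g_0)$ with coboundary $\chi$. Replacing $g_0$ by $bg_0$ multiplies $\sigma_0$ by $\chi(b,-)$, so every form with coboundary $\chi$ arises from one base point. By \ref{D2},
\begin{equation}\label{eq:base}
\Sigma(\sigma_0)=\gamma/\sigma(g_0),\qquad\Sigma(\sigma_0)^2=q(g_0)\gamma^4/N.
\end{equation}
If $\rho=1$ we take $g_0=1$, so that $\Sigma(\sigma_0)=\tau\gamma^2$. If $\rho\neq1$ and $q|_A\neq1$ we take $g_0$ with $q(g_0)=1$. Fact \ref{fact:Wall} now gives \eqref{eq:small}, the constraints in the hyperbolic case, and $\gamma^8=(-16)^n$ in the other two cases. If $i\notin K$, then the eighth root of unity $\gamma^2/2^n\in K$ is $\pm1$, so $n$ is even and $\gamma^4=4^n$. Thus the parameters are admissible. Note that $\tau\in K$: for odd $n$ the field $K$ contains a primitive eighth root of unity, and hence $\sqrt2$.

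Suppose that two data have the same parameters. After a Galois conjugation they have the same $\gamma$. If $\rho=1$, their forms $\sigma_0$ have the same Gauss sum. If $\rho\neq1$, the Gauss sums agree up to sign, and we can move one base point to make them equal. By \eqref{eq:base} this does not change $q(g_0)$. In both cases the forms are isometric and the values $\sigma(g_0)$ agree. Choose a basis of $\Gal(L/K)$, beginning with $\rho$ if $\rho\neq1$. Lift it to each group $G$, using $g_0$ for $\rho$, and using elements of $\ker q$ if $q|_A\neq1$. Lemma \ref{lem:group} determines the squares of the lifts. So matching the lifts extends the isometry to an isomorphism of data.

Finally, take an admissible list. Build $G$, $q$ and $g_0$ from $(A,\chi)$ and lifts as above. In the exceptional case this is consistent because $q(a_\chi)=(-1)^n=1$. By Fact \ref{fact:Wall} there is a form $\sigma_0$ satisfying the second equation of \eqref{eq:base}, with $\Sigma(\sigma_0)=\tau\gamma^2$ if $\rho=1$. Put $\sigma(ag_0)=\gamma\sigma_0(a)/\Sigma(\sigma_0)$. Then \ref{D1} and \ref{D2} hold. In the hyperbolic and Ising cases $\sigma/\gamma$ takes values in $K$, which gives \ref{D3}. In the exceptional case $\Sigma(\sigma_0)=\pm2^{n/2}$. Summing the identity $\sigma_0(a_\chi a)=\sigma_0(a_\chi)\sigma_0(a)^{-1}$ over $a$ and using \eqref{eq:gauss} gives $\sigma_0(a_\chi)=1$. Translation by $a_\chi$ therefore has the same effect on $\sigma_0$ as $i\mapsto-i$, which is \ref{D3}.
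\end{proof}

\section{Braidings and graded algebras}\label{sec:hexagon}

\subsection{The invertible objects}

Let $\cC$ be a TY category and let $L$ be the center of $\End(m)$. An isomorphism $\phi\colon g\otimes m\to m$ gives an automorphism $x\mapsto\phi(1_g\otimes x)\phi^{-1}$ of $\End(m)$. Its restriction $\bar g$ to $L$ does not depend on $\phi$, and this defines an action of $G$ on $L$. Let $A$ be the kernel of this action.

\begin{lemma}\label{lem:Galois}
The extension $L/K$ is Galois with group $G/A$.
\end{lemma}

\begin{proof}
Let $x\in L$ be fixed by $G$. Then $xf=f(1_Y\otimes x)$ for all $Y\in\cC_0$ and all $f\colon Y\otimes m\to m$. Apply this to $f=1_m\otimes\mathrm{ev}\colon m\otimes m^*\otimes m\to m$, and precompose with $1_m\otimes j$, where $j$ is a section of $\mathrm{ev}$. We find that $x$ is the scalar $\mathrm{ev}(1\otimes x)j\in K$. Thus $L^G=K$.
\end{proof}

From now on $\cC$ is braided, so $G$ is abelian, and we regard $L$ as a subfield of $k$. The algebra $\End(m)\otimes_Kk$ is a product of matrix algebras indexed by the embeddings of $L$. Hence $\cC_k$ is split semisimple, and both $G$ and $\Gamma$ permute the simple summands of $m$ transitively. A summand $X$ has stabilizer $A$ in $G$, and ${}^sX\cong h^{-1}X$ when $s|_L=\bar h$. Since $X^*$ is a translate of $X$, we have $X\otimes X\cong\bigoplus_{g\in S}g$ for a coset $S$ of $A$.

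\begin{lemma}\label{lem:symmetric}
The extension $L/K$ is multiquadratic and $\cC_0$ is symmetric. The double braiding of $g$ and $m$ is a scalar $\lambda(g)$, where $\lambda\colon G\to\{\pm1\}$ is a character that agrees with $q$ on $A$.
\end{lemma}

\begin{proof}
The coset attached to ${}^sX$ is $S$, and the one attached to $hX$ is $h^2S$. Therefore $h^2\in A$ for all $h$. Let $b$ be the double braiding on $G$, and let $\lambda_X(g)$ be the double braiding of $g$ and $X$. Then $\lambda_X$ is a character and $\lambda_{hX}=b(-,h)\lambda_X$. In particular $b(-,a)=1$ for $a\in A$. It follows that $q(a)=\pm1$ and $q(h^2)=q(h)^4=b(h,h^2)=1$.

For a simple object $Y$ of $\cC_k$, put $T(Y)=\mathrm{ev}\circ\beta_{Y,Y^*}\circ\mathrm{coev}$. This scalar depends only on the isomorphism class of $Y$. It is nonzero because $\1$ occurs exactly once in $Y\otimes Y^*$. For $a\in A$ we have $T(a)=q(a)$, and the hexagons give $T(aX)=\lambda_X(a)^{-1}T(a)T(X)$. Since $aX\cong X$, we get $\lambda_X(a)=q(a)$.

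Now $\lambda_X(h)^2=q(h^2)=1$, so $\lambda_X$ is fixed by $\Gamma$. It is therefore the same for all summands of $m$, and this forces $b=1$.
\end{proof}

\subsection{The hexagon equations}

Choose a braided equivalence $\cC_0\simeq\Vect_G^q$. If $M$ and $M'$ lie in the same component of $\cC$, or of $\cC_k$, put
\[
\underline{\Hom}(M,M')=\bigoplus_{g\in G}\Hom(g\otimes M,M').
\]
This graded space is the object $M'\otimes M^*$. Elements of degrees $g$ and $g'$ are composed by $f\circ(1_g\otimes f')$, and tensored by $(f\otimes f')\circ(1_g\otimes\beta_{g',M}\otimes1)$. The resulting map
\begin{equation}\label{eq:tensor}
\underline{\Hom}(M,M')\otimes\underline{\Hom}(Z,Z')\longrightarrow\underline{\Hom}(M\otimes Z,M'\otimes Z')
\end{equation}
is bijective, since it is given by braiding $M^*$ past $Z'\otimes Z^*$. Naturality of $\beta$ shows that it respects composition, with the sign rule, and that for $M\in\cC_j$,
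\begin{equation}\label{eq:natural}
\beta_{M',Z'}(f\otimes f')=(-1)^{|f||f'|}\lambda(f')^j\,(f'\otimes f)\beta_{M,Z}.
\end{equation}
The factor $\lambda(f')^j$ records that the strand labeled by the degree of $f'$ goes once around $M$.

\begin{definition}\label{def:triple}
A \emph{triple} $(R,V,c)$ for $(G,q,\lambda)$ consists of a nonzero graded algebra $R$, a finite dimensional graded space $V$ with an identification of graded algebras $R\otimes R=\End(V)$, and a unit $c\in R\otimes R$ of trivial degree, such that for homogeneous $r\in R$
\begin{gather}
c(r\otimes1)=(1\otimes r)c,\qquad c(1\otimes r)=\lambda(r)(r\otimes1)c,\tag{H1}\label{H1}\\
c_2c_1^2c_2=\lambda_V\otimes1\quad\text{in }R^{\otimes3},\tag{H2}\label{H2}\\
c_2c_1c_3c_2=P\quad\text{in }R^{\otimes4}=\End(V\otimes V).\tag{H3}\label{H3}
\end{gather}
Here $c_j$ is $c$ placed in positions $j,j+1$, and $P$ is the symmetry of $V\otimes V$ in $\Vect_G^q$.
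\end{definition}

A nonzero $M\in\cC_1$ gives the triple $(\underline{\End}(M),M\otimes M,\beta_{M,M})$. Indeed, \eqref{H1} is a case of \eqref{eq:natural}, and \eqref{H2} and \eqref{H3} express $\beta_{M,V}\beta_{V,M}$ and $\beta_{V,V}$ through the hexagons. If $p\in R_1$ is a nonzero idempotent, the triple of $pM$ is the \emph{corner} $(pRp,(p\otimes p)V,(p\otimes p)c)$. For $M=m$, the algebra $R$ is a \emph{graded division algebra}: every $R_g$ is nonzero and all nonzero homogeneous elements are units. We call it the algebra of $\cC$.

\begin{lemma}\label{lem:scalars}
Suppose that $(R,V,c)$ is as in Definition \ref{def:triple}, but assume only \eqref{H1}. Then central elements of trivial degree in $R^{\otimes j}$ are scalars, the $c_j$ satisfy the braid relations, and
\begin{equation}\label{eq:ww}
c(w\otimes w)=q(h)\lambda(h)(w\otimes w)c\qquad\text{for }w\in R_h.
\end{equation}
There are scalars $v,x,y$ with $c^2=v\lambda_V$, $c_2c_1^2c_2=x\lambda_V\otimes1$ and $c_2c_1c_3c_2=yP$. They are unchanged by extending scalars and by passing to a corner.
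\end{lemma}

\begin{proof}
A central element of trivial degree in $R^{\otimes j}$ remains central in $R^{\otimes2j}=\End(V^{\otimes j})$, so it is a scalar. By \eqref{H1}, conjugation by $c_1c_2$ sends $r\otimes r'\otimes1$ to $1\otimes r\otimes r'$. It therefore sends $c_1$ to $c_2$. Equation \eqref{eq:ww} is immediate from \eqref{H1}. In each of the last three equations, \eqref{H1} and $\lambda^2=1$ show that the two sides induce the same inner automorphism. Finally, $p^{\otimes j}$ commutes with all the elements involved.
\end{proof}

\begin{proposition}\label{prop:reconstruct}
Every triple over $K$ in which $R$ is a graded division algebra comes from a braided TY category, and this category is unique up to braided equivalence.
\end{proposition}

\begin{proof}
\emph{Step 1: a category graded by length.} Let $\cN$ have objects $(Y,j)$, with $Y\in\Vect_G^q$ and $j\geq0$. The morphisms $(Y,j)\to(Y',j)$ are the elements of trivial degree in $\Hom_K(Y,Y')\otimes R^{\otimes j}$, and there are no nonzero morphisms between different lengths. Put $(Y,j)\otimes(Y',j')=(Y\otimes Y',j+j')$, and tensor morphisms by the sign rule. Let $c_{j,j'}\in R^{\otimes(j+j')}$ be the image of the positive braid that crosses $j$ strands with $j'$ strands. Define
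\[
\beta_{(Y,j),(Y',j')}=\beta_{Y,Y'}(1\otimes\lambda_{Y'}^j)\otimes c_{j,j'}.
\]
The hexagons hold separately for each of the three ingredients. Moving $\beta$ past a morphism $f'\otimes r'$ in the second variable produces, by \eqref{H1}, the factor $\lambda(f')^j\lambda(r')^j=1$. No factor arises in the first variable. So $\beta$ is natural. Complete $\cN$ under direct sums and summands, and put $M=(\1,1)$.

\emph{Step 2: removing length two.} Choose an idempotent $e\in\End(V)$ of rank one and trivial degree, with image in $V_g$. Let $z$ be the corresponding summand of $(g^{-1},2)$. Since $e\End(V)e=Ke$, the functor $-\otimes z$ is fully faithful. The matrix units of $\End(V)$ give an isomorphism $M\otimes M\cong V\otimes z$, under which $R\otimes R$ acts on $V$ in the given way.

The object $z$ centralizes $\Vect_G^q$ because $\lambda^2=1$. By \eqref{H2}, its double braiding with $M$ is $\lambda(g^{-1})\lambda(g)=1$. By \eqref{H3}, $\beta_{z,z}=q(g^{-1})q(g)=1$. We may therefore form the orbit category $\cC$. It has the same objects as $\cN$. A morphism between objects $Z,Z'$ of pure length is a morphism $Z\otimes z^{\otimes a}\to Z'\otimes z^{\otimes b}$ in $\cN$, where $a,b$ make the lengths equal and $f$ is identified with $f\otimes1_z$. To tensor morphisms, one braids all copies of $z$ to the right. This is functorial because $\beta_{z,z}=1$, and $\beta$ remains natural because $z$ is transparent.

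In $\cC$ we have $z\cong\1$ and $M\otimes M\cong V$. Thus $\cC_0=\Vect_G^q$, and $\cC_1$ is generated by the objects $g\otimes M$. These are all isomorphic to $M$, and $\End(M)=R_1$ is a division algebra. So $\cC$ is semisimple with simple objects $G\sqcup\{M\}$.

\emph{Step 3: duals.} The support of $V$ is invariant under $G$, so there is a nonzero $\iota\colon\1\to M\otimes M$. As $\iota\otimes1_M$ is split injective, $(1\otimes\pi)(\iota\otimes1)\neq0$ for some $g$ and some $\pi\colon M\otimes M\to g$. Tensoring on the right with $g^{-1}$ and using $M\otimes g^{-1}\cong M$, we may assume $g=1$. This zigzag is then invertible, and we can adjust $\pi$ to make it the identity. The other zigzag is now a nonzero idempotent of $\End(M)$, so it is the identity as well. Hence $\cC$ is a braided TY category, and its triple is $(R,V,c)$.

\emph{Step 4: uniqueness.} Let $\cC'$ have the same triple. Define $\Phi\colon\cN\to\cC'$ by $\Phi(Y,j)=Y\otimes m^{\otimes j}$, using \eqref{eq:tensor} on morphisms and $1\otimes\beta_{Y',m^{\otimes j}}^{-1}\otimes1$ as tensorator. By \eqref{eq:natural} and the hexagons this is a braided functor, and by \eqref{eq:tensor} it is fully faithful in each length. Since $\Phi(z)\cong\1$, it induces a braided equivalence $\cC\to\cC'$.
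\end{proof}

\subsection{Reduced hexagon equations}

Over $k$, the algebra $\underline{\End}(X)$ is a twisted group algebra of $A$. For such algebras we can solve \eqref{H1}--\eqref{H3}.

\begin{lemma}\label{lem:reduced}
Let $A\leq G$ and suppose that $\lambda=q$ on $A$.
\begin{enumerate}[label=(\roman*)]
\item Let $R=\bigoplus_{a\in A}ku_a$ be a twisted group algebra, and suppose that $(R,V,c)$ satisfies \eqref{H1}. Then $V$ is a sum of lines $V_g$ over a coset $S$ of $A$. The eigenvalues $\sigma(g)$ of $c$ satisfy \ref{D1}, where $\chi$ is defined by
\begin{equation}\label{eq:comm}
u_au_b=(-1)^{|a||b|}\chi(a,b)u_bu_a.
\end{equation}
Equations \eqref{H2} and \eqref{H3} both hold if and only if \ref{D2} holds and $\lambda=q$ on $S$.
\item Every $\sigma$ satisfying \ref{D1} and \ref{D2}, with $\lambda=q$ on $S$, comes from such a triple $(R^\sigma,V^\sigma,c^\sigma)$.
\end{enumerate}
\end{lemma}

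\begin{proof}
(i) The space $V$ has dimension $N=|A|$ and carries invertible operators of every degree in $A$. This gives the first claim. By \eqref{eq:ww}, $c$ commutes with $u_a\otimes u_a$, so $\sigma(a^2g)=\sigma(g)$. Then $c$ commutes with $u_{a^2}\otimes1$, and \eqref{H1} forces $a^2=1$. In particular $\chi$ takes values in $\{\pm1\}$. Let $D_a$ act on $V_g$ by $\sigma(ag)/\sigma(g)$. By \eqref{H1},
\begin{equation}\label{eq:Da}
1\otimes u_a=(u_a\otimes1)D_a.
\end{equation}
The sign rule between $1\otimes u_a$ and $u_b\otimes1$ is now exactly the identity in \ref{D1}. If $\chi(a,-)=1$, then $D_a$ is a scalar, and \eqref{eq:Da} gives $a=1$. This proves \ref{D1}, and with it \eqref{eq:gauss} and $N\neq0$.

Let $\tr$ be the coefficient of the identity in the twisted group algebra $R^{\otimes j}$. It is a trace, so for even $j$ it is the normalized matrix trace. As $c$ is a combination of the elements $u_a\otimes u_a$, we have the Markov property
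\begin{equation}\label{eq:markov}
\tr(rc_j)=\tr(r)\gamma/N\qquad\text{for }r\in R^{\otimes j}\otimes1.
\end{equation}
Take $v,x,y$ from Lemma \ref{lem:scalars}, so that $\sigma(g)^2=v\lambda(g)$. The equation for $x$ says that $\lambda_V\otimes1$ conjugates $c_2$ to $(x/v)c_2^{-1}$. Taking traces and using \eqref{eq:gauss} gives
\[
x=v\gamma^2/N.
\]
Multiply the equation for $y$ by $c_1^{-1}$ and take traces. By \eqref{eq:markov} and the braid relation, the left side becomes $(\gamma/N)\tr(c_1c_2)=(\gamma/N)^3$. The right side becomes
\[
yN^{-2}\sum_{g\in S}q(g)\sigma(g)^{-1}=yN^{-2}v^{-1}\gamma\cdot(q\lambda)(S),
\]
where $(q\lambda)(S)$ is the constant value of $q\lambda$ on $S$. Thus $y=(q\lambda)(S)\,x$. So $x=y=1$ exactly when $\lambda=q$ on $S$ and $v=N/\gamma^2$. Given the first condition, the second is \ref{D2}.

(ii) Since $\chi(a,a)=q(a)$, the bicharacter in \eqref{eq:comm} is alternating. Let $R^\sigma$ be a twisted group algebra with this commutator. Let $V^\sigma$ be the free module on a generator with degree in $S$, and let $c^\sigma$ act by $\sigma$. Formula \eqref{eq:Da} defines a second action, which is the conjugate of the first by $c^\sigma$. By \ref{D1} we obtain a map $R^\sigma\otimes R^\sigma\to\End(V^\sigma)$. It is onto because the $D_a$ span the diagonal matrices, and so it is bijective. By \ref{D2}, $(c^\sigma)^2$ is a multiple of $\lambda_{V^\sigma}$. This gives \eqref{H1}, and (i) gives the rest.
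\end{proof}

\begin{proposition}\label{prop:datum}
A braided TY category determines a datum, up to the Galois conjugation of $\sigma$ that comes from changing $X$. The character $\lambda$ of Lemma \ref{lem:symmetric} is given by \eqref{eq:lambda}.
\end{proposition}

\begin{proof}
Lemma \ref{lem:reduced} gives \ref{D1} and \ref{D2}, and shows that $q\lambda$ is trivial on $S$. Let $s|_L=\bar h$, so that ${}^sX\cong hX$. The eigenvalue function of ${}^sX$ is $s\circ\sigma$. By \eqref{eq:ww}, that of $hX$ is $g\mapsto q(h)\lambda(h)\sigma(h^{-2}g)$. Since $h^4=1$, we get
\[
s(\sigma(g))=q(h)\lambda(h)\sigma(h^2g).
\]
Summing over $S$ gives $s(\gamma)=q(h)\lambda(h)\gamma$. These two equations imply \ref{D3} and \eqref{eq:lambda}.
\end{proof}

\section{Classification of Braided Tambara-Yamagami Categories}\label{sec:class}

Throughout this section we fix a datum $\dd$, and define $\epsilon$ and $\lambda$ by \eqref{eq:lambda}.

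\subsection{Descent of the braiding}

\begin{definition}\label{def:algebra}
A \emph{$\dd$-algebra} is a finite dimensional $G$-graded $K$-algebra $R$ such that:
\begin{enumerate}[label=(\roman*)]
\item $R_1$ is a central simple $L$-algebra, each $R_g$ contains a unit, and conjugation by such a unit induces $\bar g$ on $L$;
\item if $p\in R_1\otimes_Kk$ is a primitive idempotent, then $p(R\otimes_Kk)p\cong R^\sigma$.
\end{enumerate}
\end{definition}

Write $R_k=R\otimes_Kk$. By (i), all the idempotents $p$ are conjugate under homogeneous units of $R_k$. Also by (i), $R$ is a matrix algebra, with trivially graded matrix units, over a unique graded division algebra. Algebras with isomorphic graded division algebras are called \emph{similar}. The algebra of a category with datum $\dd$ is a $\dd$-algebra, because a twisted group algebra of $A$ over $k$ is determined by its commutator.

\begin{proposition}\label{prop:descent}
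Let $R$ be a $\dd$-algebra. Then $R\otimes R$ is central simple over $K$. If $R$ is a graded division algebra, then it is the algebra of a braided TY category with datum $\dd$ if and only if $[R\otimes R]=0$ in $\Br(K)$. This category, denoted $\cC(R)$, is unique up to braided equivalence.
\end{proposition}

\begin{proof}
The idempotent $p\otimes p$ generates $R_k\otimes R_k$ as an ideal, and its corner is $\End(V^\sigma)$. Hence $R_k\otimes R_k=\End(V')$ for a graded space $V'$ with $(p\otimes p)V'=V^\sigma$. This proves the first claim. The condition $[R\otimes R]=0$ is clearly necessary.

By the Skolem-Noether theorem, the solutions $c\in\End(V')$ of the linear equations \eqref{H1} form a line spanned by a unit. This line is a graded subspace. Its corner is spanned by $c^\sigma$, so it has trivial degree, and we normalize $c$ to have corner $c^\sigma$. By Lemma \ref{lem:scalars}, $(R_k,V',c)$ is a triple.

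Suppose that $R\otimes R=\End_K(V)$ as ungraded algebras, and identify $V\otimes_Kk$ with $V'$. We must show that the grading and $c$ are defined over $K$. Let $s\in\Gamma$ with $s|_L=\bar h$. Since $s$ preserves the grading of $\End(V')$, it acts on $V'$ homogeneously, with some degree $e\in G$. Since $s(c)$ satisfies \eqref{H1}, we have $s(c)=uc$ with $u\in k^\times$. By Definition \ref{def:algebra}(i), $s(p)=wpw^{-1}$ for a unit $w\in R_k$ of degree $h$. Then $\psi=(w\otimes w)^{-1}s$ is a semilinear bijection of $V^\sigma$ of degree $eh^{-2}$, so $e\in A$. By \eqref{eq:ww} it satisfies $\psi c=u\epsilon(h)c\psi$, and therefore
\[
s(\sigma(g))=u\,\epsilon(h)\,\sigma(eh^{-2}g).
\]
Comparing with \ref{D3} and using \eqref{eq:rigid}, we get $e=1$ and $u=1$. So $(R,V,c)$ is a triple over $K$, and Proposition \ref{prop:reconstruct} produces the category.

For uniqueness, consider two triples with algebra $R$ whose corners at $p$ and $p'$ both have eigenvalue function $\sigma$. After transporting one triple along conjugation by a homogeneous unit of $R$, the idempotents lie in the same simple factor of $R_1\otimes_Kk$, and we may take $p=p'$. The two graded modules $V$ differ by a shift, and the two elements $c$ differ by a scalar. By \eqref{eq:rigid} the shift and the scalar are trivial. Now apply Proposition \ref{prop:reconstruct}.
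\end{proof}

\subsection{Crossed products}

Put
\[
\Pi=\{(s,g)\in\Gamma\times G: s|_L=\bar g\}.
\]
This is a central extension of $\Gamma$ by $A$, and it acts on $k$ through $\Gamma$. Its cohomology is continuous and written additively. The next lemma is the graded version of the classical crossed product theorem; see \cite{EK} for related descriptions of graded division algebras.

\begin{lemma}\label{lem:crossed}
Similarity classes of $\dd$-algebras correspond bijectively to the classes $\xi\in H^2(\Pi,k^\times)$ whose restriction to $A$ has the commutator \eqref{eq:comm}. Multiplying the product by a cocycle $t\in Z^2(G,K^\times)$ adds the inflation of $t$. Tensoring with a trivially graded central simple $K$-algebra adds the inflation of its Brauer class.
\end{lemma}

\begin{proof}
Let $R$ satisfy Definition \ref{def:algebra}(i). After passing to a similar algebra, $R_1$ contains a finite Galois extension $k'/K$, with $L\subseteq k'\subseteq k$, that is its own centralizer. Let $\Pi'$ be the image of $\Pi$ in $\Gal(k'/K)\times G$. By the Skolem-Noether theorem, each $x=(s,g)\in\Pi'$ is represented by a unit $w_x\in R_g$ that induces $s$ on $k'$, and $w_x$ is unique up to $k'^\times$. Thus
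\[
R=\bigoplus_{x\in\Pi'}k'w_x,\qquad w_xw_{x'}=\xi(x,x')w_{xx'}.
\]
Conversely, every cocycle defines an algebra satisfying (i). Rescaling the $w_x$ changes $\xi$ by a coboundary, and inflating to a larger $k'$ replaces $R$ by a matrix algebra over $R$. A graded isomorphism can be made $L$-linear by composing with conjugation by a homogeneous unit, and then $k'$-linear by the Skolem-Noether theorem. This gives a bijection with $H^2(\Pi,k^\times)$. The corner of $R_k$ at a primitive idempotent of $k'\otimes_Kk$ is the twisted group algebra of $\xi|_A$, which translates condition (ii). The statement about $t$ is clear. The last statement follows by cutting the tensor product of two crossed products with the separability idempotent of $k'\otimes_Kk'$.
\end{proof}

For a character $y\colon\Pi\to\mathbb Q/\ZZ$ and $a\in K^\times$, let $(y,a)\in H^2(\Pi,k^\times)$ be the cup product of $a$ with the class of $y$ in $H^2(\Pi,\ZZ)$. This symbol is additive in each variable. If $y$ has order two and is regarded as a function to $\{0,1\}$, the symbol is represented by $a^{y(x)y(x')}$. When $\operatorname{char}K\neq2$, the coboundary of $x\mapsto\sqrt a^{\,y(x)}$ then shows that
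\begin{equation}\label{eq:symbol}
(y,a)=\kappa_a\cup y.
\end{equation}
Let $\cT\subseteq H^2(\Pi,k^\times)$ be the image of the group $\Ext(G,K^\times)$ of symmetric classes. It is generated by the symbols $(y,a)$ with $y$ a character of $G$. The symbols with $y$ a character of $\Gal(L/K)$ generate the image of $\Dec(L/K)$, which is therefore contained in $\cT$.

Choose elements $h_1,\dots,h_r\in G$ lifting a basis of $\Gal(L/K)$. In the exceptional case we arrange that only $\bar h_1$ moves $i$. Let $H$ be the subgroup they generate. By Lemma \ref{lem:group}, $H\cap A=G^2$, and $H$ has a direct complement contained in $A$.

\begin{lemma}\label{lem:lift}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a $\dd$-algebra.
\item The map $\Gamma\to\Gal(L/K)$ lifts to a continuous homomorphism $\eta\colon\Gamma\to H$.
\item Either $\dd$ is not exceptional, or $-1$ is a sum of two squares in $K$.
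\end{enumerate}
\end{lemma}

\begin{proof}
If $\dd$ is not exceptional, then $H\cong\Gal(L/K)$. Otherwise $H\cong\ZZ/4\ZZ\times(\ZZ/2\ZZ)^{r-1}$, and (ii) asks for a lift of $\kappa_{-1}$ to $\ZZ/4\ZZ$. So (ii) and (iii) are equivalent by Fact \ref{fact:squares}(i).

Choose a bicharacter $\xi_0\colon A\times A\to\{\pm1\}$ with the commutator \eqref{eq:comm}. Its twisted group algebra $B$ over $K$ is a $K$-form of $R^\sigma$.

Assume (i), and consider the extension of $\Pi$ by $k^\times$ with class $\xi$. The part over $A$ is the group of homogeneous units of $R^\sigma$. So $\Pi$ acts on $R^\sigma$ by graded semilinear automorphisms, with $x=(s,g)$ acting as $u\mapsto(-1)^{|g||u|}w_xuw_x^{-1}$. Each such automorphism multiplies the standard basis of $B$ by a character of $A$, and for $a\in A$ this character is $\chi(a,-)$. As $\chi$ is nondegenerate, exactly one element over each $s\in\Gamma$ fixes $B$ pointwise. These elements give a continuous lift $\Gamma\to G$, and projecting to $H$ gives (ii).

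Assume (ii). The map $\eta$ is onto, because it is onto modulo squares. It identifies $H$ with $\Gal(F/K)$ for a field $F\supseteq L$. Let $E=F\rtimes H$ be the skew group algebra, graded by $H\subseteq G$, and put
\begin{equation}\label{eq:model}
R_*=B\otimes E.
\end{equation}
Its component of trivial degree is $L$ if $\dd$ is not exceptional, and is a crossed product of $F/L$ otherwise. Condition (i) of Definition \ref{def:algebra} follows. Its corner at a primitive idempotent of $F\otimes_Kk$ is $B\otimes_Kk=R^\sigma$. So $R_*$ is a $\dd$-algebra.
\end{proof}

For the next two lemmas we assume these equivalent conditions and fix $\eta$. Then $\Pi=\Gamma\times A$, with second projection $\pi(s,g)=g\eta(s)^{-1}$. In particular $\Br(K)$ embeds in $H^2(\Pi,k^\times)$.

\begin{lemma}\label{lem:torsor}
Up to similarity and twisting, the $\dd$-algebras form a torsor for the group $\Br(K)/\Dec(L/K)$.
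\end{lemma}

\begin{proof}
By Lemma \ref{lem:crossed}, the similarity classes form a torsor for the kernel $W$ of restriction from $H^2(\Pi,k^\times)$ to $H^2(A,k^\times)$. The Hochschild-Serre spectral sequence and Kummer theory give an exact sequence
\[
0\to\Br(K)\to W\to H^1(\Gamma,\Hom(A,k^\times))=\Ext(A,K^\times).
\]
For a character $y$ of $G$ we have $(y,a)=(y\pi,a)+(y\eta,a)$, and the last term lies in $\Br(K)$. By \eqref{eq:symbol}, the composite $\Ext(G,K^\times)\to W\to\Ext(A,K^\times)$ is therefore the restriction map. This map is onto, and its kernel is the image of $\Ext(G/A,K^\times)$. Hence $W=\Br(K)+\cT$ and $\Br(K)\cap\cT=\Dec(L/K)$.
\end{proof}

An equivalence of categories may also permute $G$. The following lemma shows that this causes no further identifications.

\begin{lemma}\label{lem:relabel}
Let $f$ be an automorphism of $G$ over $\Gal(L/K)$ that preserves $\chi$, and preserves $q$ on elements of order two. For every $\dd$-algebra $R$, the regraded algebra $f^*R$ is similar to a twist of $R$.
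\end{lemma}

\begin{proof}
We may assume $A\neq1$, so that $\operatorname{char}K\neq2$. The induced automorphism of $\Pi$ fixes $\Br(K)$ pointwise and preserves $\cT$. By Lemma \ref{lem:torsor}, it is enough to prove $f^*\xi-\xi\in\cT$ for the single class $\xi=\pi^*\xi_0$.

Write $L=K(\sqrt{a_1},\dots,\sqrt{a_r})$, with the $\kappa_{a_j}$ dual to the $\bar h_j$. In the exceptional case we take $a_1=-1$. Put $b_j=f(h_j)h_j^{-1}\in A$. Since $g\mapsto f(g)g^{-1}$ is trivial on $G^2$, we have
\[
\pi(s,f(g))=f(\pi(s,g))\prod_{j=1}^rb_j^{\kappa_{a_j}(s)}.
\]
Substitute this into the bicharacter $\xi_0$ and expand. The terms involving only the $b_j$ give a sum of classes $(a_j,a_l)\in\Dec(L/K)$. By \eqref{eq:symbol} and the commutativity of cup products modulo $2$, the mixed terms give $\sum_j(y_j\pi,a_j)$. Here $y_j(a)$ is the commutator of $\xi_0$ at $(f(a),b_j)$. Finally, $f^*\xi_0/\xi_0$ is a symmetric bicharacter with values $\pm1$, so its class is $(y_0,-1)$ for a character $y_0$ of $A$. With $a_0=-1$, we obtain
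\[
f^*\xi-\xi\equiv\sum_{j=0}^r(y_j\pi,a_j)\pmod{\cT}.
\]

If $y_j$ is trivial on $G^2$, it extends to a character of $G$ that is trivial on $H$. This extension equals $y_j\pi$ on $\Pi$, so the term lies in $\cT$. This covers all terms unless $\dd$ is exceptional. In that case it still covers $j\geq2$. Indeed, $f$ fixes $a_\chi$ and $q(a_\chi)=1$, so $y_j(a_\chi)=\chi(a_\chi,b_j)=q(b_j)$, which is $1$ because $h_j$ has order two.

The remaining terms have the form $(y\pi,-1)$. Extend $y$ to $G$, so that $(y\pi,-1)\equiv-(y\eta,-1)$ modulo $\cT$. The character $2y\eta$ is either zero or $\kappa_{-1}$. Over $K(i)$ we therefore have $(y\eta,-1)=(2y\eta,i)=0$. Since $K(i)\subseteq L$, the class $(y\eta,-1)$ lies in $\Dec(L/K)\subseteq\cT$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:data} and \ref{prop:datum}, it remains to classify the categories whose datum is isomorphic to a given $\dd$. After relabeling $G$ and choosing $X$, the datum equals $\dd$. By Proposition \ref{prop:descent}, these categories are the $\cC(R)$ with $[R\otimes R]=0$.

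Changing the equivalence $\cC_0\simeq\Vect_G^q$ by a symmetric cocycle twists $R$ and does not change $\dd$. So twisting preserves both the condition $[R\otimes R]=0$ and the class of $\cC(R)$. Conversely, by Fact \ref{fact:JS}, a braided equivalence $\cC(R)\to\cC(R')$ identifies a twist of $R$ with $f^*R'$, for an automorphism $f$ of $\dd$. By Lemma \ref{lem:relabel}, $R'$ is then a twist of $R$.

Tensoring $R$ with a central simple algebra of class $\alpha$ adds $2\alpha$ to $[R\otimes R]$, and adds the restriction of $\alpha$ to $[R_1]=[\End(m)]$. By Lemma \ref{lem:torsor}, the equivalence classes therefore form a torsor for $\Br_2(K)/\Dec(L/K)$ if there are any. They exist if and only if the conditions of Lemma \ref{lem:lift} hold and the algebra \eqref{eq:model} satisfies
\[
[R_*\otimes R_*]\in2\Br(K).
\]

We compute this class from $R_*\otimes R_*\cong(B\otimes B)\otimes(E\otimes E)$. The algebra $E\cong\End_K(F)$ is split, so $E\otimes E$ is split if $q|_H=1$. Otherwise write $q\eta=(-1)^{\kappa_d}$, with $\sqrt d\in F$. The elements $\sqrt d^{\,|e|}\otimes e$, for homogeneous $e\in E$, span the centralizer of $E\otimes1$. They form the crossed product of $F/K$ with cocycle $d^{|h||h'|}$. Thus
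\[
[E\otimes E]=(d,d)=(d,-1),
\]
where we read $(d,-1)$ as $0$ if $q|_H=1$. Next, the proof of Lemma \ref{lem:reduced}(ii) identifies $B\otimes B$ with the endomorphism algebra of a graded space, over any field containing the ratios $\sigma(ag)/\sigma(g)$. Tensoring with such an algebra amounts to passing to a matrix algebra, even with the sign rule.

In the hyperbolic and Ising cases the ratios lie in $K$, so
\begin{equation}\label{eq:class}
[R_*\otimes R_*]=(d,-1).
\end{equation}
In the Ising case this is zero, since $i\in K$. In the hyperbolic case $d$ is the element in Table \ref{tab:main}, and Fact \ref{fact:squares}(ii) gives the stated condition. If $q=1$, as always happens in characteristic $2$, there is no condition.

In the exceptional case, Lemma \ref{lem:lift} shows that $-1$ must be a sum of two squares. Suppose that it is. The computation above shows that $K(i)$ splits $R_*\otimes R_*$, so its class is $(\kappa_{-1},b)$ for some $b\in K^\times$. This equals $2(y,b)$, where $y$ is a character of order four lifting $\kappa_{-1}$. So the category exists.
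\end{proof}

\begin{corollary}\label{cor:invariant}
Suppose that $\dd$ is not exceptional, and put $R_H=\bigoplus_{h\in H}R_h$. Then $\cC(R)\mapsto[R_H]$ is a bijection from the braided equivalence classes with datum $\dd$ to
\[
\{\alpha\in\Br(K):2\alpha=(d,-1)\}\big/\Dec(L/K).
\]
Here $(d,-1)$ is read as $0$ if $q=1$ or if $\dd$ is in the Ising case.
\end{corollary}

\begin{proof}
The class of $R_H$ is the restriction of $\xi$ to the graph of $\eta$. This restriction is the identity on $\Br(K)$, maps $\cT$ onto $\Dec(L/K)$, and sends $R_*$ to $[E]=0$. Now use \eqref{eq:class}.
\end{proof}

\section{Braidings on a Fixed Tambara-Yamagami Category}

Let $(\cC,\beta)$ be a braided TY category with datum $\dd$ and algebra $R$. Theorem \ref{thm:fixed} is the combination of the next two propositions.

\begin{proposition}
Let $\beta'$ be a second braiding on $\cC$. Its parameters agree with those of $\beta$, except possibly for $\gamma$. If $\gamma'$ is conjugate to $\gamma$, then the two braidings are equivalent.
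\end{proposition}

\begin{proof}
The definitions of $L$, $A$ and $\rho$ do not involve the braiding. If $\rho=1$, choose $\iota\colon\1\to X\otimes X$ and $\pi\colon X\otimes X\to\1$ with $\pi\iota=1$, and put $e=\iota\pi\otimes1_X$. Naturality gives $c_1c_2(\iota\otimes1)=1\otimes\iota$. So $ec_1c_2e$ is $e$ multiplied by the scalar $(\pi\otimes1)(1\otimes\iota)$. Taking traces with \eqref{eq:markov} shows that this scalar is $\sigma(1)\gamma/N=\tau$. Thus $\tau$ does not involve the braiding either.

Write $\beta'_{g,h}=\varphi(g,h)\beta_{g,h}$ and $\beta'_{g,X}=\mu_X(g)\beta_{g,X}$. By the hexagons, $\mu_X$ is a character and $\mu_{hX}(g)=\varphi(g,h)\mu_X(g)$. Therefore
\[
\varphi(g,h)=s(\mu_X(g))/\mu_X(g)\qquad\text{when }s|_L=\bar h.
\]
So $\varphi=1$ unless $\dd$ is exceptional and $\mu_X$ has order four. In that case $\varphi(g,h)=(-1)^{[g][h]}$, where $[g]=1$ for $g$ of order four and $[g]=0$ otherwise. In all cases $q'=q$ on elements of order two, which proves the first claim.

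If $\varphi=1$, we can take $R'=R$. Otherwise, the cocycle $t(g,h)=(-1)^{[g]|h|}$ converts $\beta'$ on $\cC_0$ into the symmetry of $\Vect_G^{q'}$, and $R'=R^t$. By \eqref{eq:symbol}, the inflation of $t$ is $(q,-1)\in\cT$. In both cases $R'$ is isomorphic to a twist of $R$, and $\chi'=\chi$. If $\gamma'$ is conjugate to $\gamma$, then Proposition \ref{prop:data} gives an isomorphism $f$ between the two data, and $(\cC,\beta')\simeq\cC(f^*R')$. The map $f$ satisfies the hypotheses of Lemma \ref{lem:relabel}. So $f^*R'$ is a twist of $R$, and the braidings are equivalent.
\end{proof}

\begin{proposition}
Every $\gamma'$ that completes the other parameters of $\cC$ to an admissible list is attained by a braiding on $\cC$.
\end{proposition}

\begin{proof}
Put $\omega=\gamma/\gamma'\in L$. Then $\omega^2\in K$ and $\rho(\omega)=\omega$. For a character $\mu\colon G\to\{\pm1\}$, put $\gamma_\mu=\sum_{g\in S}\mu(g)\sigma(g)$. We first find $\mu$ with
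\begin{equation}\label{eq:omega}
\omega^2\gamma_\mu=\gamma.
\end{equation}
If $\mu|_A=\chi(a,-)$, then \ref{D1} gives $\gamma/\gamma_\mu=\mu(g_0)\sigma(ag_0)/\sigma(g_0)$ for $g_0\in S$. The character $\chi(a,-)$ always extends to such a $\mu$, except that $q(a)=1$ is needed in the exceptional case. If $\rho\neq1$, the sign $\mu(g_0)$ can be chosen freely. We then obtain all fourth roots of unity in the Ising case, and $\pm1$ in the other cases. These include all possible values of $\omega^2$. If $\rho=1$, then by Fact \ref{fact:Wall} some form $\chi(a,-)\sigma/\sigma(1)$ has Gauss sum $\tau\gamma'^2$. This says that $\sigma(a)/\sigma(1)=\omega^2$. In the exceptional case $q(a)=\omega^4=1$, as needed.

Put $\mu'(g)=\mu(g)\bar g(\omega)/\omega$, so that $\mu'=\mu$ on $S$. Regard $\omega$ as a central endomorphism of $m$, and define
\begin{gather*}
\beta'_{g,h}=\beta_{g,h},\qquad\beta'_{g,m}=\mu(g)\beta_{g,m},\qquad\beta'_{m,g}=\mu'(g)\beta_{m,g},\\
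\beta'_{m,m}=\beta_{m,m}\,\mu_{m\otimes m}\,(1\otimes\omega).
\end{gather*}
These maps are natural, and we check the hexagons over $k$. For summands $Y,Z$ of $m$, the factor $\beta'_{Y,Z}/\beta_{Y,Z}$ is multiplied by $\mu(g)$ when $Y$ is replaced by $gY$, and by $\mu'(g)$ when $Z$ is replaced by $gZ$. Together with $\mu^2=\mu'^2=1$, this proves all hexagons that involve an element of $G$. Given those, a hexagon for three summands of $m$ implies the same hexagon for all their translates. So only the two hexagons at $(X,X,X)$ remain.

In the triple of $X$ put $c'=\omega c\mu_V$. The remaining hexagons are
\[
c_1'c_2'=c_1c_2(\mu_V\otimes1),\qquad c_2'c_1'=c_2c_1(1\otimes\mu_V).
\]
By \eqref{H1} and $\mu^2=1$, the two sides of each equation induce the same inner automorphism, so they are proportional. Computing as in \eqref{eq:markov}, their traces are $\omega^2\gamma_\mu^2/N^2$ and $\gamma\gamma_\mu/N^2$. These are equal and nonzero by \eqref{eq:omega}. So $\beta'$ is a braiding. Its eigenvalue function is $\omega\mu\sigma$, whose sum is $\omega\gamma_\mu=\gamma'$.
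\end{proof}

\section{Consequences and Examples}\label{sec:examples}

\begin{corollary}\label{cor:symmetric}
A braided TY category is symmetric if and only if $q=1$ and $\gamma^2=2^n$. It is nondegenerate, in the sense that $\1$ is its only transparent simple object, if and only if either $|G|=2$ and $\lambda\neq1$, or $G=1$ and $\gamma^2\neq1$.
\end{corollary}

\begin{proof}
The transparent elements of $G$ form $\ker\lambda$. The proof of Lemma \ref{lem:reduced} gives $\beta_{m,m}^2=(N/\gamma^2)\lambda_{m\otimes m}$. So $m$ is transparent exactly when $\lambda=1$ and $\gamma^2=N$. In that case $q|_A=1$, so $n$ is even, $\gamma\in K$, and $q=\lambda=1$. Conversely, $q=1$ and $\gamma^2=N$ give $\gamma\in K$ and $\lambda=1$. Both claims follow.
\end{proof}

\begin{corollary}
There is a braided TY category over $K$ whose group $G$ is not elementary abelian if and only if $-1$ is a sum of two squares in $K$, but not a square.
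\end{corollary}

\begin{proof}
Necessity follows from Table \ref{tab:main}. For sufficiency, take the exceptional list with $L=K(i)$, $n=2$, $\rho=1$, $\gamma=2$ and $\tau=1/2$.
\end{proof}

\begin{example}
Over a finite field, every element is a sum of two squares and the Brauer group vanishes. Each admissible list therefore belongs to exactly one category. For instance, there is a braided TY category over $\mathbb F_3$ with $G=\ZZ/4\ZZ\times\ZZ/2\ZZ$ and $\End(m)=\mathbb F_9$.
\end{example}

\begin{example}
Take $L=K(\sqrt d)$, $n=0$, $\rho=1$, $q\neq1$ and $\gamma=\tau=1$. These categories are the forms of the toric code in which the Galois group exchanges the two nontrivial bosons and the fermion is split. There is none over $\mathbb R$, in agreement with the list of real forms in \cite{San26}. Over $\mathbb Q$ they exist exactly when $d>0$. For $d=3$, every $\alpha$ in Corollary \ref{cor:invariant} has local invariant $\pm1/4$ at $3$. So $\End(m)$ is necessarily a quaternion division algebra over $\mathbb Q(\sqrt3)$.
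\end{example}

\begin{example}
The categories with the same parameters and the same algebra $\End(m)$ as a given one form a torsor for
\[
\ker\big(\Br_2(K)\to\Br(L)\big)\big/\Dec(L/K).
\]
This group vanishes if $[L:K]\leq2$. Amitsur, Rowen and Tignol \cite{ART} constructed a division algebra of degree $8$ and exponent $2$, with a multiquadratic maximal subfield $L$, that is not a tensor product of quaternion algebras. Its class is a nonzero element of this group. Over its center there are therefore inequivalent braided TY categories with the same parameters and with $\End(m)=L$. By Theorem \ref{thm:fixed} they are not even monoidally equivalent.
\end{example}

We finish with $K=\mathbb R$. Only the hyperbolic case with $q=1$ occurs. The group $\Br_2(\mathbb R)/\Dec(L/\mathbb R)$ has order two for $L=\mathbb R$ and is trivial for $L=\mathbb C$. Table \ref{tab:real} lists the result for each even $n>0$. Our $\rho$ is the automorphism called $g$ in \cite{GJS}, and our $n$ is twice theirs.

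\begin{table}[h]
\caption{Braided Tambara-Yamagami categories over $\mathbb R$}\label{tab:real}
\small
\begin{tabular}{|c|c|c|c|c|}\hline
$\End(m)$ & $\mathbb R$ & $\mathbb H$ & $\mathbb C$, $\rho=1$ & $\mathbb C$, $\rho\neq1$\\ \hline
Monoidal classes & 2 & 2 & 2 & 1\\ \hline
Classes of $\gamma/2^{n/2}$ & $1,\,-1$ & $1,\,-1$ & $1,\,-1,\,\{\pm i\}$ & $1,\,-1$\\ \hline
Classes of braidings on each & 2 & 2 & 3 & 2\\ \hline
\end{tabular}
\end{table}

\begin{remark}
For the last column, \cite[Table 1]{GJS} gives four classes. That count relies on the statement in \cite[Section 6]{GJS} that every monoidal autoequivalence fixes a distinguished element of $G\setminus A$. This statement can be tested without our results. Let $Q$ be the central product of $\ZZ/4\ZZ$ and an extraspecial group of order $32$. Then $\Rep_{\mathbb R}(Q)$ belongs to the last column, and $G\setminus A$ consists of the sixteen linear characters that are nontrivial on the center. Their kernels are extraspecial, ten of one isomorphism type and six of the other. An isomorphism between two kernels extends, by the identity on the center, to an automorphism of $Q$. So no element of $G\setminus A$ is fixed by all autoequivalences.

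Corollary \ref{cor:symmetric} also shows that the braidings with $\End(m)=\mathbb C$, $\rho=1$ and $\gamma$ real are symmetric. This differs from the corresponding row of \cite[Table 3]{GJS}, but agrees with the reduced hexagon equations in Section 6 of that paper.
\end{remark}

\end{document}
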